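\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Abrupt switch between two mechanisms of resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
When elastic scattering dominates over a weak friction $\nu$, linear response is expected to hold until Joule heating becomes important, at a field of order $\nu^{1/2}$. We prove that for small-angle scattering it fails much earlier. In any dimension $d\ge2$, the steady state of the Kapustin--Falkovich model has a sharp threshold $E_c\propto\nu^{8/13}$ as $\nu\to0$. At all fields below the threshold the resistivity is asymptotically the elastic one, and the heating is negligible. At all fields above it the resistivity is asymptotically $\nu$, as if there were no impurities. The prefactor of $E_c$ is given by a variational problem, and explicit bounds fix it to within two percent. We also obtain the first corrections to the conductivity, with an error bound that is uniform below the threshold.
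\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to find the exact interval of validity of linear response in the model of two mechanisms of resistivity studied in \cite{KF,AK}, and to find the resistivity outside that interval.

The model is a classical particle in $d\ge2$ dimensions pulled by a constant force $E$. A thermostat at temperature $T$ supplies noise and a friction $\nu$. Static impurities of strength $W$ deflect the particle by small angles. We define the resistivity at any field by $\bar p=E/\rho$, where $\bar p$ is the mean momentum in the steady state. Friction alone gives $\rho=\nu$. The impurities alone give, in formal linear response,
\begin{equation}
\rho_e=\frac{d(d-1)\,\Gamma(d/2)}{2^{3/2}(d+3)\,\Gamma\big((d+3)/2\big)}\,\frac{W}{T^{3/2}}\,.
\end{equation}

Kapustin and Falkovich \cite{KF} found $\rho\approx\rho_e+(630\pi/512)\nu$ for $d=3$, small $\nu$ and infinitesimal $E$, in violation of the Matthiessen rule $\rho=\rho_e+\nu$. They also stressed that the interval of linear response shrinks to zero with $\nu$, because the Joule heat must be removed (see also \cite{vK,GH}). From the next orders in $E$, Kapustin \cite{AK} estimated this interval as
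\begin{equation}
E\ll(\nu W)^{1/2}T^{-1/4}\,,\label{joule}
\end{equation}
and left open the problem of the steady state beyond perturbation theory.

Is the condition \eqref{joule} sufficient? We show that it is not. Define
\begin{equation}
E_c=\Big(\frac{2\pi}{3\sqrt3\,A}\Big)^{3/13}[d(d-1)]^{2/13}\,
\frac{\nu^{8/13}W^{5/13}}{T^{1/13}}\,,\qquad \frac1{\sqrt2}\le A\le\frac34\,.\label{Ec}
\end{equation}
Here $A$ is the minimal action defined in Sec.~\ref{fast}. It does not depend on $d$, and the first factor in \eqref{Ec} lies between $1.11$ and $1.14$. Our main result is that for fixed $d\ge2$, $W,T>0$ and $0<\delta<1$,
\begin{align}
&\lim_{\nu\to0}\ \sup_{0<E\le(1-\delta)E_c}\Big|\frac{\rho}{\rho_e}-1\Big|=0\,,\label{below}\\
&\lim_{\nu\to0}\ \sup_{E\ge(1+\delta)E_c}\Big|\frac{\rho}{\nu}-1\Big|=0\,.\label{above}
\end{align}
Thus the field selects one of the two mechanisms. The current jumps by a factor of order $1/\nu$ at a field where the relative Joule correction is only of order $\nu^{3/13}$.

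The reason is that the particle has two long-lived states: a thermal one, and a beam with momentum $E/\nu$, where scattering is weak. Both lifetimes are exponentially large, and their exponents cross at $E_c$. The runaway of fast particles is well known in plasmas \cite{Dr} and in semiconductors \cite{Le}, and so is their accumulation at high momentum under an additional drag \cite{AB,Hi}. A transient Ohmic regime preceding runaway was found for another bath in \cite{LPD}. A similar competition of two lifetimes occurs in a tilted periodic potential \cite{Ri}. What we add is the threshold \eqref{Ec} and the proof of \eqref{below} and \eqref{above} from the full kinetic equation, without truncating the angular harmonics. We do not resolve the crossover at $E/E_c\to1$.

\section{The basic equation}

The momentum distribution obeys \cite{KF,AK}
\begin{equation}
\frac{\partial f}{\partial t}=\frac{\partial}{\partial p_i}(\nu p_i-E_i)f+\nu T\Delta f+\frac{W}{p^3}\Delta_\Omega f\,.
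\end{equation}
We measure momentum in units of $T^{1/2}$ and time in units of $T^{3/2}/W$, so that $T=W=1$. Let ${\bf e}$ be the direction of the force, $\boldsymbol\omega={\bf p}/p$ and $\mu=\cos\theta={\bf e}\cdot\boldsymbol\omega$. Brackets denote steady-state averages, and $\sigma=1/\rho=\langle p\mu\rangle/E$. The relevant parameters are
\begin{equation}
P=\frac E\nu\,,\quad \epsilon=\frac{E^2}{d(d-1)\nu}\,,\quad
U=\int_0^\infty\!\!\frac{p\,dp}{1+\epsilon p^3}=\frac{2\pi}{3\sqrt3}\,\epsilon^{-2/3},\quad S=EP^2=\frac{E^3}{\nu^2}\,.
\end{equation}
The two lifetime exponents will be $U$ and $AS$. The field \eqref{Ec} solves $U=AS$. At that field the common value is $\Lambda\propto\nu^{-2/13}$, and $\epsilon=\epsilon_c\propto\nu^{3/13}$.

Observables evolve with the generator
\begin{equation}
L=E\partial_\parallel+\nu L_T+p^{-3}\Delta_\Omega\,,\qquad \partial_\parallel={\bf e}\cdot\nabla\,,\quad L_T=\Delta-{\bf p}\cdot\nabla\,.
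\end{equation}
In the corresponding random process,
\begin{equation}
dp=[E\mu-\nu p+\nu(d-1)/p]\,dt+\sqrt{2\nu}\,dB\,,\label{rad}
\end{equation}
where $B$ is a Brownian motion. The direction $\boldsymbol\omega$ is driven by an independent noise and has the generator $D\Delta_\Omega+(E/p)\nabla_\Omega\mu\cdot\nabla_\Omega$, with $D=p^{-3}+\nu p^{-2}$.

Equation \eqref{rad} differs by a bounded drift from the equation for the modulus of an Ornstein--Uhlenbeck process. By Girsanov's theorem, $p$ never reaches $0$ or $\infty$. We have $Lp\ge1$ near the origin, and
\[
Lp^n\le n\nu p^{n-2}(Pp+n+d-2-p^2)\,,\qquad n\ge2\,.
\]
The diffusion is therefore positive recurrent. Being nondegenerate, it has a unique steady state \cite{Kh}, and
\begin{equation}
\langle p^n\rangle\le C_n(1+P)^n\,.\label{crude}
\end{equation}
By It\^o's formula, $\langle Lg\rangle=0$ whenever $g$ is twice continuously differentiable for $p>0$ and both $g$ and $Lg$ are bounded by a polynomial in $p$. If $g$ is bounded and $Lg$ is only bounded below, Fatou's lemma gives $\langle Lg\rangle\le0$. The choice $g=p^2$ gives the energy balance
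\begin{equation}
\nu(\langle p^2\rangle-d)=E^2\sigma\,.\label{energy}
\end{equation}
On the first angular harmonic, $L$ acts as follows:
\begin{equation}
\begin{split}
L[a(p)\mu]&=E\big[a'\mu^2+(1-\mu^2)a/p\big]-\mu\,{\cal K}a\,,\\
{\cal K}a&=(d-1)Da-\nu\big[a''+\big((d-1)/p-p\big)a'\big]\,.
\end{split}\label{first}
\end{equation}

We estimate passage times $\tau$ by Dynkin's formula, $\mathbb E\,g({\bf p}_\tau)=g({\bf p}_0)+\mathbb E\int_0^\tau Lg\,dt$. They are related to the steady state by Khasminskii's cycle formula \cite{Kh}. Take two disjoint closed regions, each bounded by a sphere, and cut the trajectory at its alternating arrivals at them. With the arrival points distributed according to their stationary law, every $F\ge0$ satisfies
\begin{equation}
\langle F\rangle=\frac{\mathbb E\int_{1\to2}F\,dt+\mathbb E\int_{2\to1}F\,dt}{\mathbb E\,\tau_{1\to2}+\mathbb E\,\tau_{2\to1}}\,.\label{cycle}
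\end{equation}

We also need a bound for repeated attempts. Let $R\ge\max(2P,\sqrt{8d})$. Suppose that from every point of the ball $p\le R$ a target is reached within time $t$ with probability at least $\alpha$. Then, from that ball,
\begin{equation}
\mathbb E\,\tau\le(t+2/\nu)/\alpha\,.\label{trials}
\end{equation}
Indeed, $Lp^2\le\nu(R^2/2-p^2)$. Hence $\mathbb E\,p_t^2\le R^2$, and the return to the ball after an attempt takes a mean time at most $2/\nu$.

Throughout, $C$ and $c$ are positive constants independent of $\nu$ and $E$, and $\eta>0$ is a small fixed tolerance. In Secs.~\ref{slow}--\ref{fast} we assume $\epsilon\le\bar\epsilon$ for an arbitrary fixed $\bar\epsilon$, so that $E\to0$ with $\nu$. Estimates hold for $\nu$ below a bound that depends on the fixed parameters but not on $E$.

\section{Slow particles}\label{slow}

At low momenta the direction changes quickly. We average over it by adding corrections to a test function, as in \cite{PSV}. For a radial function $G>0$, put
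\[
\hat G=G+a\mu+bY\,,\quad Y=\mu^2-\frac1d\,,\quad a=\frac{Ep^3G'}{d-1}\,,\quad b=\frac{Ep^3}{2d}\Big(a'-\frac ap\Big)\,.
\]
Since $\Delta_\Omega\mu=-(d-1)\mu$ and $\Delta_\Omega Y=-2dY$, substitution gives exactly
\begin{align*}
L\hat G&=\nu\bar LG+\nu L_T(a\mu+bY)+E\partial_\parallel(bY)\,,\\
\bar LG&=p^{1-d}(p^{d-1}NG')'-pG'\,,\qquad N=1+\epsilon p^3\,.
\end{align*}
The operator $\bar L$ is that of Davydov's approximation \cite{Da}. Its zero-flux density $\exp(-\int_0^p z\,dz/N(z))$ tends to $e^{-U}$ at infinity and cannot be normalized.

To bound the remainder, suppose that a function $k(p)\ge1/(1+p)$ satisfies $|G^{(i)}|\le Ck^iG$ for $i\le4$, and that $\beta=E(1+p)^3k\le1$. Since $p(k+1/p)\le2(1+p)k$, we have for $i+j\le2$
\[
p^{-j}|a^{(i)}|\le C\beta k^{i+j}G\,,\qquad p^{-j}|b^{(i)}|\le C\beta^2k^{i+j}G\,.
\]
Also $E\beta\le C\nu Nk$. Consequently,
\begin{equation}
|\hat G-G|\le C\beta G\,,\qquad |L\hat G-\nu\bar LG|\le C\nu\beta\,(Nk^2+pk)\,G\,.\label{avg}
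\end{equation}
We apply this to three functions.

\emph{Confinement.} Let $E\le E_c$, $N_c=1+\epsilon_cp^3$, and
\[
G=\exp\Big[(1-\eta)\int_0^p\frac{z\,dz}{N_c(z)}\Big]\,,\qquad p\le R_1=z_0\epsilon_c^{-1/3}\,.
\]
Choose the constant $z_0$ so large that $G(R_1)\ge e^{(1-2\eta)\Lambda}$. In this ball $N_c\le1+z_0^3$, so $G\ge e^{cp^2}$. The ratio $N/N_c$ is nonincreasing and at most one, which gives
\[
\bar LG\le\big[d-\eta(1-\eta)p^2/N_c\big]G\,.
\]
We can take $k=1+p$, and then $\beta\le C\nu^{4/13}$. By \eqref{avg}, $L\hat G\le\nu(C-cp^2)G$, and hence $L\hat G\le\nu(C-G)$ with a larger $C$. For the passage from $p=1$ to $p=R_1$, Dynkin's formula yields
\[
\tfrac12e^{(1-2\eta)\Lambda}-C+\nu\,\mathbb E\int_0^\tau G\,dt\le C\nu\,\mathbb E\,\tau\,.
\]
Therefore
\begin{equation}
\mathbb E\,\tau\ge e^{(1-2\eta)\Lambda}\,,\qquad \mathbb E\int_0^\tau e^{cp^2}dt\le C\,\mathbb E\,\tau\,.\label{conf}
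\end{equation}

\emph{Return.} Put $p_*=\kappa E^{-1/2}$, with a small constant $\kappa$, and start at $1<p_1\le p_*$. In the shell $1\le p\le2p_1$ take $G=p^{-m}$, $m=d+2$ and $k=1/p$. Then $\beta\le32\kappa^2$ and
\[
\bar LG=m(4p^{-2}+\epsilon p+1)G\ge(Nk^2+pk)G\,.
\]
For small $\kappa$ we get $|\hat G-G|\le G/4$ and $L\hat G\ge\nu G/2$. By Dynkin's formula, the mean exit time is at most $Cp_1^m/\nu$, and the exit occurs at $p=1$ with probability at least $p_1^{-m}/3$. Markov's inequality then gives
\begin{equation}
\Pr\{\text{reach }p=1\text{ within time }Cp_1^{2m}/\nu\}\ge p_1^{-m}/6\,.\label{ret}
\end{equation}

\emph{Escape.} Let $E\ge E_c$, $h=p/N$ and $\ell=2p/(1+p^2)$. Take
\[
G=(1+p^2)\exp\Big[(1+\eta)\int_0^ph(z)\,dz\Big]\,.
\]
The function $p^{d-1}N\ell$ increases for $d\ge2$, so
\[
\bar LG/G\ge N[(1+\eta)h+\ell](\eta h+\ell)+d\ge\eta N(h+\ell)^2+d\,.
\]
We can take $k=h+1/(1+p)$, since the $i$th derivatives of $h$ and $\ell$ are bounded by $Ck(1+p)^{-i}$. Now $pk\le Nk^2$. Also $k\le h+\ell$ for $p\ge1$, while $Nk^2\le C$ for $p\le1$. Hence $\bar LG\ge c(1+Nk^2+pk)G$. For $p\le p_*$,
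\[
\beta\le C(Ep_*^2+Ep_*/\epsilon)\le C(\kappa^2+S^{-1/2})\,.
\]
For small $\kappa$, \eqref{avg} gives $L\hat G\ge c\nu$ and $0<\hat G\le Cp_*^2e^{(1+\eta)U}$. The time to reach $p=p_*$ from any smaller momentum thus satisfies
\begin{equation}
\mathbb E\,\tau\le\nu^{-2}e^{(1+\eta)U}\,.\label{esc}
\end{equation}

\section{Intermediate momenta}\label{mid}

Near $p\sim E^{-1/2}$ the field and the impurities turn the momentum at comparable rates. We show that this region can be crossed in either direction at a small cost in the exponent. For any initial direction,
\begin{align}
&\Pr\{\text{go from }p=p_0\text{ to }p=p_*\text{ within time }6/\nu\}\ge e^{-C(Ep_0^2+\kappa^{-2})},\label{down}\\
&\Pr\{\text{go from }p=p_*\text{ to }p=R,\ \mu>\tfrac12\text{ within time }6/\nu\}\ge e^{-C(ER^2+\kappa^{-2})}.\label{up}
\end{align}
Here $p_*\le p_0\le2P$ in the first line, $2p_*\le R\le P/4$ in the second, and $C$ depends only on $d$.

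In the second case put $p_0=p_*$. Let a unit vector ${\bf n}(t)$ start at $\boldsymbol\omega(0)$ and turn uniformly along a shortest arc during the time $p_0/(20E)$. It ends at $-{\bf e}$ in the first case and at ${\bf e}$ in the second, and then stays there. Put $s=\boldsymbol\omega\cdot{\bf n}-1/2$. Stop the process when $s=0$, when the target radius is reached, or at time $6/\nu$, whichever comes first.

Write $\chi^2=1-(\boldsymbol\omega\cdot{\bf n})^2\ge3/4-2s$ and $V=E/p+|\dot{\bf n}|$. We have $|\nabla_\Omega s|=\chi$ and $|\partial_ts|\le|\dot{\bf n}|\chi$. The It\^o drift of $s^2$ is therefore at least
\[
2D\chi^2-2(d-1)Ds-2Vs\chi\ge-\frac{V^2s^2}{D}+D\Big(\frac34-2ds\Big)\ge-Qs^2\,,
\]
where $Q=V^2/D+2d^2D$. So $s^2\exp\int_0^tQ\,dt'$ is a local submartingale. This remains true conditionally on the whole radial noise $B$, which is independent of the angular noise.

Since $p_*\to\infty$, with probability at least $1/2$ we have $|\sqrt{2\nu}B_t|\le p_*/16$ for all $t\le6/\nu$. Fix such a path of $B$, and put
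\[
y=p_0+\int_0^t(E\mu-\nu p)\,dt'\,.
\]
By \eqref{rad}, $|p-y|\le p_*/8$ as long as $p\ge p_*/2$. During the turn $|\dot y|\le5E$, so $3p_0/4\le y\le5p_0/4$. Afterwards $\dot y\le-E/2$ in the first case and $\dot y\ge E/4$ in the second. Thus $p$ stays above $p_*/2$, and the target is reached before time $6/\nu$ unless $s$ vanishes first.

Along the way $p^{-3}\le D\le2p^{-3}$ and $V\le CE/p$, so $Q\le C(E^2y+y^{-3})$. Integrating over the turn, and using $dt\le4|dy|/E$ afterwards, we obtain
\[
\int Q\,dt\le H=C(Ep_{\max}^2+\kappa^{-2})\,,
\]
with $p_{\max}=p_0$ or $R$, respectively. The initial value $s^2=1/4$ is also the maximal one. Optional stopping therefore shows that $s>0$ at the final time with conditional probability at least $e^{-H}$. This proves \eqref{down} and \eqref{up}.

\section{Fast particles}\label{fast}

In this section we use ${\bf q}={\bf p}/P$ and $x=|{\bf q}|$, and measure time in units of $1/\nu$. The process becomes
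\begin{equation}
d{\bf q}=\Big[{\bf e}-{\bf q}-\frac{(d-1){\bf q}}{Sx^3}\Big]dt+\sqrt{\frac2S}\,\Big[x^{-1/2}\Pi\,d{\bf B}_1+\sqrt E\,d{\bf B}_2\Big]\,,\label{sde}
\end{equation}
where $\Pi$ projects perpendicular to ${\bf q}$. We consider $S\to\infty$, $E\to0$, and fix a small $x_0>0$.

We use the Freidlin--Wentzell theorem \cite{FW} in the following form (\cite{DZ}, Theorems 5.6.7 and 5.6.12). Let $dX=b(X)dt+S^{-1/2}\Sigma(X)dB$ have bounded Lipschitz coefficients, possibly degenerate, and let the initial points converge as $S\to\infty$. On a fixed time interval, $\limsup S^{-1}\ln\Pr(X\in F)\le-\inf_FI$ for closed sets $F$, and $\liminf S^{-1}\ln\Pr(X\in F)\ge-\inf_FI$ for open ones. Here $I$ is the least value of $\frac12\int|\dot g|^2dt$ for which $\dot X=b+\Sigma\dot g$, starting from the limiting point.

To apply it to \eqref{sde}, treat $1/S$ in the drift and $\sqrt E$ as extra constant coordinates tending to zero, and cut off the coefficients outside $x_0/4\le x\le3$. By compactness, the bounds below are uniform in the initial point. The paths of finite action satisfy $\dot{\bf q}={\bf e}-{\bf q}+{\bf u}$ with ${\bf u}\perp{\bf q}$, and $I=\frac14\int x|{\bf u}|^2dt$. Azimuthal motion only increases $I$, so it suffices to minimize over planar paths:
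\begin{equation}
\dot x=\cos\theta-x\,,\qquad I=\frac14\int xu^2\,dt\,,\qquad u=x\dot\theta+\sin\theta\,.\label{action}
\end{equation}
Let $A(x_0)$ be the infimum of $I$ over paths of any finite duration from $(x,\theta)=(1,0)$ to $x=x_0$. It is monotone in $x_0$. The constant in \eqref{Ec} is
\begin{equation}
A=\lim_{x_0\to0}A(x_0)\,.
\end{equation}

The precise starting point does not matter. For small $r$, a path from the ball $|{\bf q}-{\bf e}|\le r$ to $x=x_0$ satisfies
\begin{equation}
A(2x_0)\le(1+Cr)I+Cr\,,\qquad C=C(x_0)\,.\label{pert}
\end{equation}
To see this, start at $(1,0)$ and turn uniformly to $\theta(0)$ in unit time, at a cost $O(r^2)$. Then follow the given $\theta(t)$. The new radius is $\tilde x=x+O(re^{-t})$, and the new control is $\tilde u=(\tilde x/x)u+(1-\tilde x/x)\sin\theta$. This gives \eqref{pert}.

For an upper bound on $A$, take the cardioid $x=\cos^2(\theta/2)=1-e^t$, $t<0$. It satisfies the constraint in \eqref{action} and has $u=\frac32\sin\theta$. Its action is $\frac94\int_0^1x^2dx=\frac34$. By \eqref{pert}, $A\le3/4$.

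For a lower bound, note that paths from $(1,0)$ have $x\le1$. Put $\lambda=1/\sqrt2$, $v=1-\cos\theta$, and
\[
J(x)=\Big[\sqrt{(1+\lambda)(1-x)}+\sqrt{(1-\lambda)(1+x)}\Big]^2,\qquad
\Psi=\lambda x^2v+\lambda\int_x^1zJ(z)\,dz\,.
\]
Differentiation along \eqref{action} gives the identity
\[
\frac{xu^2}4-\dot\Psi=\frac x4(u-2\lambda\sin\theta)^2+\lambda x\Big[\sqrt{1+\lambda}\,v-\sqrt{(1-x)J}\Big]^2\ge0\,.
\]
Hence
\[
A\ge\lambda\int_0^1zJ\,dz=\lambda\Big(1-\frac23\lambda+\frac23\sqrt{1-\lambda^2}\Big)=\frac1{\sqrt2}\,.
\]

We now establish four facts about passage times, valid for large $S$ and small $E$.

(i) \emph{From $x_0\le x\le2$, the particle reaches either $x\le x_0$ or $|{\bf q}-{\bf e}|\le S^{-1/4}$ within time $18S^{1/2}$ with probability at least $1/2$.} Outside these two sets,
\[
\nu^{-1}L|{\bf q}-{\bf e}|^2=-2|{\bf q}-{\bf e}|^2+\frac{2(d-1)\mu}{Sx^2}+\frac{2dE}S\le-S^{-1/2}\,.
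\]
The mean time is thus at most $9S^{1/2}$.

(ii) \emph{From $x_0\le x\le2$, the particle reaches $x\le x_0$ within time $S$ with probability at least $e^{-(A+\eta)S}$.} By (i), it suffices to consider initial points tending to ${\bf e}$. Apply the lower large-deviation bound to a neighborhood of a path from ${\bf e}$ to $x=x_0/2$ with action below $A+\eta/2$.

(iii) \emph{From $x=x_0$, $\mu\ge1/2$, the particle reaches any fixed ball around ${\bf e}$ within a bounded time with probability at least $e^{-\eta S}$.} The straight path $\dot{\bf q}={\bf e}-{\bf q}$ has zero action and stays in $x\ge x_0/2$, so the same bound applies.

(iv) \emph{If first $x_0$ and then $r$ are chosen small enough, the mean time to reach $x=x_0$ from the ball $|{\bf q}-{\bf e}|\le r$ is at least $e^{(A-\eta)S}$.} Let $F$ be the closed set of paths on $[0,t_1]$ that either leave the shell $x_0<x<2$ or have $|{\bf q}-{\bf e}|\ge r$ throughout $[1,t_1]$. A path of finite action from the ball has $x\le1+r$, so it can leave the shell only at $x_0$. By \eqref{pert}, that costs at least $A-\eta/2$. For the other paths in $F$, the inequality
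\[
\frac d{dt}|{\bf q}-{\bf e}|^2\le-|{\bf q}-{\bf e}|^2+|{\bf u}|^2
\]
gives $I\ge x_0r^2(t_1-2)/4$, which exceeds $A$ for a large fixed $t_1$. Thus $\Pr(F)\le e^{-(A-3\eta/4)S}$. Outside $F$, the particle is in the ball again at some time in $[1,t_1]$, without having reached $x_0$. Restarting at the first such time proves (iv).

\section{Linear response below the threshold}

Let $0<E\le(1-\delta)E_c$, so that $AS\le(1-\delta)\Lambda$. We first show that fast particles contribute to no moment. Take $\eta=\delta/10$ and apply \eqref{cycle} to the regions $p\le1$ and $p\ge R_1$. The outward passage obeys \eqref{conf}.

For the inward passage, start anywhere in the ball of radius $R=\max(2P,R_1)\le1/\nu$. Note that $R_1<p_*$. If initially $p>p_*$, the particle must first descend to $p_*$. When $S\le\Lambda^{1/2}$, this has probability $e^{-o(\Lambda)}$ by \eqref{down}. When $S>\Lambda^{1/2}$, use (ii) and then \eqref{down} with $p_0\le x_0P$. Since $Ep_0^2\le x_0^2S$, the probability is at least $e^{-(A+2\eta)S}$ for small $x_0$. From $p\le p_*$ we use \eqref{ret}, whose probability is at least a power of $\nu$. All these steps take times bounded by a power of $1/\nu$. By \eqref{trials},
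\[
\mathbb E\,\tau_{2\to1}\le e^{(1-\delta+4\eta)\Lambda}\,.
\]

The inward passages therefore carry a weight at most $e^{-c\Lambda}$ in \eqref{cycle}. By the Cauchy--Schwarz inequality and \eqref{crude}, they contribute at most $e^{-c\Lambda/2}\langle p^{2n}\rangle^{1/2}\to0$ to $\langle p^n\rangle$. The outward passages are controlled by the second bound in \eqref{conf}. Thus, uniformly in $E$ and small $\nu$,
\begin{equation}
\langle p^n\rangle\le C_n\quad\text{for every }n\ge0\,.\label{mom}
\end{equation}

We can now compute the current. Let $\cal P$ be the class of smooth functions on $[0,\infty)$ that are polynomially bounded together with all their derivatives. For fixed $\varphi\in\cal P$, we begin with the rough bound
\begin{equation}
|\langle\varphi\mu\rangle|\le CE/\nu\,.\label{rough}
\end{equation}
For every $n\ge0$ and small $\nu$,
\[
{\cal K}p^{n+3}=p^n\big[d-1-\nu(n+2)(n+d+2)p+\nu(n+3)p^3\big]\ge p^n/2\,.
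\]
Let $|\varphi|\le C(1+p^n)$. Solve ${\cal K}a=\varphi$ with zero boundary values on intervals exhausting $(0,\infty)$. The maximum principle gives a limiting solution with $|a|\le C(p^3+p^{n+3})$. It obeys
\[
\nu\big(p^{d-1}e^{-p^2/2}a'\big)'=p^{d-1}e^{-p^2/2}\big[(d-1)Da-\varphi\big]\,.
\]
Integrate from zero for $p\le1$ and from infinity for $p\ge1$. The bound on $a$ forces the boundary terms to vanish, so $|a'|\le C(1+p)^n/\nu$. Now \eqref{first} and \eqref{mom} give \eqref{rough}.

Next take $a=p^3\varphi/(d-1)$. Then ${\cal K}a=\varphi+\nu\varphi_1$, where $\varphi_1\in\cal P$ does not depend on $\nu$. Averaging \eqref{first} gives
\begin{equation}
\langle\varphi\mu\rangle=E\langle\tilde\varphi\rangle+E\langle(a'-a/p)Y\rangle-\nu\langle\varphi_1\mu\rangle\,,\qquad
\tilde\varphi=\frac{p^{1-d}(p^{d+2}\varphi)'}{d(d-1)}\,.\label{odd}
\end{equation}
Applying \eqref{rough} to the last term, we find $\langle\varphi\mu\rangle=O(E)$ for all $\varphi\in\cal P$.

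Put $\xi=\nu+\epsilon$, so that $E\le C\xi$. For an angular harmonic $Y_l$ of degree $l\ge1$, the choice $g=p^3\varphi Y_l$ gives
\[
l(l+d-2)\langle\varphi Y_l\rangle=E\langle\partial_\parallel g\rangle+\nu\langle L_Tg\rangle=O(\xi)\,.
\]
For $l=2$ the middle expression contains only the harmonics $1,2,3$, with coefficients in $\cal P$. Using the bound again, we get $\langle\varphi Y\rangle=O(\xi^2)$.

It remains to find the radial averages. Let $\langle\cdot\rangle_0$ be the Maxwell average, with moments $M_n=2^{n/2}\Gamma((d+n)/2)/\Gamma(d/2)$. For $\psi\in\cal P$, the equation $L_TG=\psi-\langle\psi\rangle_0$ has a radial solution with
\[
w=G'=p^{1-d}e^{p^2/2}\int_0^pz^{d-1}e^{-z^2/2}\big[\psi(z)-\langle\psi\rangle_0\big]dz\in\cal P\,.
\]
Then $\langle LG\rangle=0$ reads $\langle\psi\rangle-\langle\psi\rangle_0=-(E/\nu)\langle w\mu\rangle=O(\epsilon)$. Inserting this estimate in \eqref{odd} gives, for every $\varphi\in\cal P$,
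\[
\langle\varphi\mu\rangle=E\big[\langle\tilde\varphi\rangle_0+O(\xi)\big]\,,\qquad \langle\tilde\varphi\rangle_0=\frac{\langle p^4\varphi\rangle_0}{d(d-1)}\,.
\]
Take $\varphi=w$ and integrate by parts, $\langle p^4w\rangle_0=-\frac15\langle p^5L_TG\rangle_0$. We obtain
\[
\langle\psi\rangle=\langle\psi\rangle_0+\frac\epsilon5\big(\langle p^5\psi\rangle_0-M_5\langle\psi\rangle_0\big)+O(\xi^2)\,.
\]

Finally, put $\varphi=p$ in \eqref{odd}. Then $\tilde\varphi=(d+3)p^3/[d(d-1)]$ and $\varphi_1=[4p^4-3(d+3)p^2]/(d-1)$. The conductivity is
\begin{equation}
\sigma=\frac{d+3}{d(d-1)}\Big[M_3+\frac\epsilon5(M_8-M_3M_5)\Big]-\frac{(d+2)(d+4)(d+15)}{(d-1)^2}\,\nu+O\big((\nu+\epsilon)^2\big)\,,\label{sigma}
\end{equation}
uniformly for $0<E\le(1-\delta)E_c$. Since $\epsilon\le C\nu^{3/13}$, this proves \eqref{below}. For $d=3$ and $E\to0$, it reduces to the result of \cite{KF,AK} quoted in the Introduction.

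\section{Runaway above the threshold}

Let $E\ge(1+\delta)E_c$. The energy balance \eqref{energy} can be written as
\begin{equation}
\langle|{\bf p}-P{\bf e}|^2\rangle=d+P^2(1-\nu\sigma)\,.\label{beam}
\end{equation}
Hence $\nu\sigma\le1+d/P^2$. Since $P\to\infty$, we only need a lower bound on $\nu\sigma$.

For any $a(p)$, put $w={\cal K}a$ and $g=Ea\mu+\int_0^pw\,dz$. By \eqref{first}, the terms linear in $\mu$ cancel:
\begin{equation}
Lg=E^2\big[a'\mu^2+(1-\mu^2)a/p\big]+\nu\big[w'+\big((d-1)/p-p\big)w\big]\,.\label{exact}
\end{equation}
Choose $a$ smooth and nondecreasing, with $a=0$ for $p\le1$ and $a=p$ for $p\ge2$. The first bracket is nonnegative and equals one for $p\ge2$. In that region $w=(d-1)p^{-2}+\nu p$, so the second bracket is $\nu(d-p^2)+O(1/(1+p))$ everywhere. Averaging and using \eqref{energy}, we get
\begin{equation}
\nu\sigma\ge1-\Pr(p\le2)-\frac C\epsilon\Big\langle\frac1{1+p}\Big\rangle\,.\label{lower}
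\end{equation}
The probability refers to the steady state. This bound holds for all $E>0$ and $\nu\le1$, with $C$ depending only on $d$.

Suppose first that $\epsilon\le\bar\epsilon$. Apply \eqref{cycle} to the regions $|{\bf q}-{\bf e}|\le r$ and $x\le x_0$, with $x_0$ and $r$ small. By (iv), the mean duration of the passage $1\to2$ is at least $e^{(A-\eta)S}$. From any point with $x\le2$, the particle can reach the first region by the following steps, omitting those that are not needed:
\begin{enumerate}
\item It reaches one of the two regions, by (i).
\item It descends from $p\le x_0P$ to $p\le p_*$, by \eqref{down}.
\item It reaches $p=p_*$ within twice the time \eqref{esc}, with probability at least $1/2$.
\item It climbs to $x=x_0$ with $\mu>1/2$, by \eqref{up}.
\item It enters the first region, by (iii).
\end{enumerate}
For small $x_0$, the total probability is at least $e^{-4\eta S}$. The total time is at most $\nu^{-3}e^{(1+\eta)U}$. By \eqref{trials}, $\mathbb E\,\tau_{2\to1}\le e^{(1+\eta)U+5\eta S}$.

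The set $x<x_0$ is visited only during the passages $2\to1$. Since $U\le\Lambda\le AS/(1+\delta)$, a small enough $\eta$ gives
\[
\Pr(p<x_0P)\le e^{-cS}\,.
\]
Substitute this in \eqref{lower} and use $\epsilon P=S/[d(d-1)]$, $\epsilon\ge\epsilon_c$ and $S\ge c\nu^{-2/13}$. The result is
\begin{equation}
\nu\sigma\ge1-C/S\qquad(\epsilon\le\bar\epsilon)\,.\label{mod}
\end{equation}

For stronger fields, take $a=p^3/(1+p^3)$ in \eqref{exact}. Then $w=(d-1)/(1+p^3)+\nu w_1$, where $w_1=O(p)$ at zero, $w_1=O(p^{-2})$ at infinity, and $w_1'$ is bounded. Thus $g$ is bounded. The first bracket in \eqref{exact} is nonnegative, and is at least $cp^2$ for $p\le2$. The second equals $(d-1)^2/[p(1+p^3)]+O(1)$. The inequality $\langle Lg\rangle\le0$ gives
\[
\big\langle(\epsilon p^2+1/p)\,{\bf 1}_{p\le2}\big\rangle\le C\,.
\]
Since $\epsilon p^2+1/p\ge\epsilon^{1/3}$, we have $\Pr(p\le2)\le C\epsilon^{-1/3}$. By \eqref{lower},
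\begin{equation}
\nu\sigma\ge1-C\bar\epsilon^{\,-1/3}\qquad(\epsilon\ge\bar\epsilon\ge1)\,,\label{strong}
\end{equation}
where $C$ depends only on $d$. Letting first $\nu\to0$ and then $\bar\epsilon\to\infty$ in \eqref{mod} and \eqref{strong} proves \eqref{above}.

Equation \eqref{beam} now shows that above the threshold ${\bf p}/P$ tends to ${\bf e}$ in mean square, so the steady state is a narrow beam. This includes the limit of fixed field and vanishing friction raised in \cite{AK}. Below the threshold, \eqref{energy} and \eqref{sigma} show that the mean energy tends to its equilibrium value.

\end{document}
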